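\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}{Invariant}
\newcommand{\alg}{\mathit{ALG}}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dd}{\Delta_{\mathrm{done}}}
\newcommand{\Dp}{\Delta_{\mathrm{pend}}}

\title{Optimal Competitive Ratios for Scheduling with Obligatory Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In repair work and in medical care, a job must be examined before its duration is known. We study the corresponding single-machine problem: each job has an obligatory test of known length that reveals its processing time, and the sum of completion times is to be minimized. Our main result is a deterministic algorithm with competitive ratio $R\approx1.57057$ for arbitrary test times, even when jobs have weights. This improves the bound $1.861$ of Dogeas, Erlebach and Liang and the bound $\varphi\approx1.618$ of Buld. It matches Rozho\v{n}'s lower bound for uniform test times and is therefore optimal. For randomized algorithms we raise the lower bound from $4/3$ to $\rho\approx1.36824$, and we show that $\rho$ is tight if an additive term proportional to the total size of the jobs is allowed.
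\end{abstract}

\section{Introduction}

A mechanic learns how long a repair will take by inspecting the fault, and the inspection uses time that could have been spent on other repairs. Scheduling problems with this trade-off were introduced by Levi et al.~\cite{LMS19} in a stochastic model and by D\"urr et al.~\cite{DEMM20} in an adversarial model. Both models let the scheduler skip a test. Dogeas, Erlebach and Liang~\cite{DEL24} proposed the adversarial model with \emph{obligatory tests}. Here job $j$ has a known test time $t_j$, the test reveals the processing time $p_j$, and even the offline optimum has to carry out both operations.

For the sum of completion times on one machine, they proved that the algorithm $1$-SORT, which always runs a shortest available operation, is $1.861$-competitive. Buld~\cite{Buld26} recently showed that its exact ratio is $\varphi=(1+\sqrt5)/2$. To our knowledge this is the best previous guarantee for arbitrary test times. For uniform test times, Rozho\v{n}~\cite{Roz26} found the optimal asymptotic ratios, namely $1.57057\ldots$ for deterministic and $4/3$ for randomized algorithms. We ask whether the problem becomes harder when the test times differ.

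\subsection{Our contributions}

For deterministic algorithms it does not. Let $c=0.570574\ldots$ be the unique positive solution of
\begin{equation}\label{eq:c}
\frac1c=1+\frac12\ln\Bigl(1+\frac2c\Bigr),\qquad\text{and let } R=1+c .
\end{equation}
We give an explicit algorithm, LOAD-SORT, whose cost is at most $R$ times the optimum on every instance (Theorem~\ref{th:main}). The bound has no additive term, and it also holds for the weighted sum of completion times. By Rozho\v{n}'s lower bound, this determines the deterministic competitive ratio of the problem.

We start from Rozho\v{n}'s algorithm for unit tests. The threshold function~\eqref{eq:theta} is his, as are the coefficients $R$ and $c$ with which completed and deferred jobs enter it. With unit tests the threshold only falls, and a deferred job waits until all tests are over. With arbitrary tests the threshold must also rise, and deferred jobs must be resumed between tests. Our main contribution is a rule for doing this, together with a potential function showing that it costs nothing in the ratio.

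For randomized algorithms, different test times do make the problem harder. We prove a lower bound of $\rho\approx1.36824$ (Theorem~\ref{th:randlower}). We also give, for each $\epsilon>0$, an algorithm with expected cost at most $(\rho+\epsilon)\opt+O_\epsilon(\sum_j(t_j+p_j))$ (Theorem~\ref{th:randupper}). The lower bound holds even with such an additive term. We do not know whether the term can be removed.

\subsection{Related Work}

With full information, the weighted problem is solved by Smith's rule~\cite{Smi56}. With no information about job sizes, Round Robin is $2$-competitive~\cite{MPT94}. For optional tests of arbitrary length, algorithms were given by Albers and Eckl~\cite{AE20} and Liu et al.~\cite{LLWZ23}, and for weighted jobs by Buld and Schulz~\cite{BS26}.

For obligatory tests of uniform length, Dogeas et al.~\cite{DEL24} obtained an upper bound of $1.585$ and a lower bound of $\sqrt2$. Liang and Liang~\cite{LL26} raised the lower bound to $3/2$ and also treated parallel machines, before Rozho\v{n}~\cite{Roz26} closed the gap on one machine. Buld~\cite{Buld26} gave a simple $1.359$-competitive randomized algorithm for uniform tests. If the processing times are independent with known distributions, an index rule is optimal~\cite{LMS24}. Our randomized algorithm uses an index of this kind and estimates it from a sample, as in~\cite{Roz26}.

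\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:det} contains LOAD-SORT, its analysis and a short proof of the matching lower bound. Section~\ref{sec:rand} treats randomized algorithms, and Section~\ref{sec:conc} lists open questions.

\section{Problem Definition and Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
There are $n$ jobs and one machine. Job $j$ has a known weight $w_j>0$, and we measure its lengths per unit of weight. Its test takes time $w_jt_j$, where $t_j\ge0$ is known. Its processing part takes time $w_jp_j$, where $p_j\ge0$ is revealed when the test ends. The processing part may run at any later time, and no operation is preempted. The objective is $\sum_jw_jC_j$, where $C_j$ is the time at which the processing part of $j$ ends. The problem of~\cite{DEL24} is the case $w_j=1$. We call $\sigma_j=t_j+p_j$ the \emph{size} of $j$, and we write $u^+=\max\{u,0\}$.

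\paragraph{The objective function.}
Let $d_{i,j}\in\{0,t_i,\sigma_i\}$ be such that $w_id_{i,j}$ is the work done on $i$ before $j$ completes, and let $D(i,j)=d_{i,j}+d_{j,i}$. A schedule without idle time costs
\[
\alg=\sum_jw_j^2\sigma_j+\sum_{i<j}w_iw_jD(i,j).
\]

\paragraph{The optimal schedule.}
By Smith's rule, it is optimal to run whole jobs in order of non-decreasing $\sigma_j$. Thus $\opt$ is given by the same formula with $\min\{\sigma_i,\sigma_j\}$ in place of $D(i,j)$. Define the \emph{excess} of a pair by $e(i,j)=D(i,j)-R\min\{\sigma_i,\sigma_j\}$. Then
\begin{equation}\label{eq:excess}
\alg-R\cdot\opt=\sum_{i<j}w_iw_je(i,j)-c\sum_jw_j^2\sigma_j .
\end{equation}

\paragraph{Competitive ratio.}
An algorithm is \emph{$r$-competitive} if $\alg\le r\cdot\opt$ on every instance. For a randomized algorithm we use $\E[\alg]$, with the instance fixed in advance.

\paragraph{The constant $c$.}
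With $\nu=1+2/c$, Equation~\eqref{eq:c} reads $\nu-\ln\nu=3$. This gives $0.57<c<0.571$, and hence
\begin{equation}\label{eq:num}
\frac12<c<1,\qquad \frac{c}{1-c}\ge1+\frac c2,\qquad \frac1c\le c+\frac43 .
\end{equation}

\section{Deterministic Algorithms}\label{sec:det}

We describe the algorithm in Section~\ref{sec:alg}, analyze it in Section~\ref{sec:upper}, and show in Section~\ref{sec:lower} that its ratio cannot be improved.

\subsection{Algorithm LOAD-SORT}\label{sec:alg}

Number the jobs so that $t_1\le\dots\le t_n$. They are tested in this order. A tested job is \emph{pending} until its processing part is executed, and \emph{done} afterwards. The \emph{state} is the partition into untested, pending and done jobs. We write $x$ for the total weight of the untested jobs.

The size of a tested job $j$ is split into a \emph{key} $k_j$ and a \emph{virtual test time} $s_j$:
\[
k_j=\min\{p_j,\sigma_j/R\},\qquad s_j=\sigma_j-k_j=\max\{t_j,c\sigma_j/R\}.
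\]
Note that $s_j\ge ck_j$, and that
\begin{equation}\label{eq:split}
\text{either}\quad (s_j,k_j)=(t_j,p_j)\qquad\text{or}\qquad s_j=ck_j>t_j .
\end{equation}
A job with $p_j\le t_j$ is executed directly after its test. Every other job has $k_j>s_j$, and for such a job we put
\[
b_j(t)=c\quad\text{if } t\le s_j,\qquad\qquad
b_j(t)=\frac{c\,s_j\,(k_j-t)^+}{t\,(k_j-s_j)}\quad\text{if } t>s_j .
\]
For $t\ge0$ and $q>0$, the \emph{load} of a state is
\[
\Lambda(t,q)=R\sum_{i\text{ done}}w_i\min\Bigl\{1,\frac{(\sigma_i-t)^+}{q}\Bigr\}+\sum_{i\text{ pending}}w_ib_i(t).
\]
It is non-increasing in both arguments, and $q\Lambda(t,q)$ is non-decreasing in $q$. Finally, for $x,\lambda\ge0$ let
\begin{equation}\label{eq:theta}
\theta(x,\lambda)=\frac1c-\frac12\ln\Bigl(1+\frac{2y}{c}\Bigr),\qquad y=\min\{1,\lambda/x\},
\end{equation}
where $y=1$ if $x=0$. By~\eqref{eq:c}, $\theta$ falls from $1/c$ to $1$ as $y$ goes from $0$ to $1$.

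\begin{algorithm}[ht]
\caption{LOAD-SORT}
\For{$j=1,\dots,n$}{
  \While{a job is pending and the first pending job $i$ has $k_i\le t_j\,\theta(x,\Lambda(t_j,k_i))$}{
    execute the processing part of $i$\;}
  test $j$\;
  \lIf{$p_j\le t_j$}{execute the processing part of $j$}
}
execute the remaining processing parts in order\;
\end{algorithm}

Pending jobs are ordered by non-decreasing key, and ties favor the job tested last. The algorithm uses $O(n^2)$ arithmetic operations and $O(n)$ logarithms.

\subsection{Upper bound on the competitive ratio of LOAD-SORT}\label{sec:upper}

\paragraph{Intuitive overview of analysis.}
We follow the run with a \emph{level} $t$ that rises continuously from one test time to the next. Each tested job $i$ gets a convex, non-increasing function $g_i(t,\cdot)$ that bounds its excess with a job of test time $t$ in terms of that job's processing time. The load is the average rate at which the weighted sum of these functions falls. Under a large load the adversary gains little from further long jobs, so the algorithm prepares for short ones and lowers its threshold. A potential adds the excess among the tested jobs to a bound on the excess still to come.

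The difficulty is to raise the level without raising the potential. If a pending job had a very short test, its true excess with a new job can \emph{increase} with the new processing time, which would correspond to a negative load. We avoid this by treating the job as if its test time were the current level, until the level reaches $s_i$. Pairs of such jobs have a strongly negative excess, and this pays for the overestimate. Above level $s_i$, the load of the job fades to zero. It fades quickly enough for $g_i$ to remain a valid bound, and slowly enough to control the rise of the threshold.

\paragraph{Formal analysis.}
The rest of this subsection proves our main result.

\begin{theorem}\label{th:main}
For arbitrary test times and weights, LOAD-SORT satisfies $\alg\le R\cdot\opt$.
\end{theorem}

We first show that the while loop compares the first key with a threshold. Let $y(\vartheta)=\frac c2(e^{2(1/c-\vartheta)}-1)$, for $1\le\vartheta\le1/c$, be the inverse of~\eqref{eq:theta}. It satisfies $y'=-(2y+c)$.

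\begin{lemma}\label{lem:T}
For every state and level $t>0$ there is a \emph{threshold} $T\in[t,t/c]$ with the following properties.
\begin{enumerate}
\item[(i)] $T=t\,\theta(x,\Lambda(t,T))$. For $q>0$, we have $q\le t\,\theta(x,\Lambda(t,q))$ if and only if $q\le T$.
\item[(ii)] For a fixed state, $T$ is non-decreasing and locally Lipschitz in $t$.
\item[(iii)] If a change of state does not increase $x$ and does not decrease the load at $(t,T)$, then the new threshold is at most $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=0$, take $T=t$. Otherwise let $H(t,\vartheta)=\vartheta\Lambda(t,\vartheta t)-x\vartheta y(\vartheta)$. Since $(\vartheta y)'=y-\vartheta(2y+c)\le-c$, the function $H$ increases in $\vartheta$ at rate at least $cx$. Also $H(t,1/c)\ge0$. Let $T/t$ be the least $\vartheta\in[1,1/c]$ with $H(t,\vartheta)\ge0$.

Either $H(t,T/t)=0$, or $T=t$ and $\Lambda(t,T)\ge x$. Both cases give the equation in~(i). The inequality in~(i) holds for $q\le t$, fails for $q>t/c$, and is otherwise equivalent to $H(t,q/t)\le0$. This proves~(i). The right-hand side of that inequality is non-decreasing in $t$, hence so is $T$. As $H$ is locally Lipschitz in $t$ and its slope in $\vartheta$ is at least $cx$, the threshold is locally Lipschitz. A change as in~(iii) either makes $x$ zero or does not decrease $H(t,T/t)$, which proves~(iii).
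\end{proof}

With $y$ and $\theta$ as in~\eqref{eq:theta}, define
\[
F(x,\lambda)=\frac{x^2}{2}\bigl(1+y-(2y+c)\theta\bigr).
\]
This function is continuous, and $F(x,0)=F(0,\lambda)=0$. For $x>0$ it is continuously differentiable, with
\begin{equation}\label{eq:partials}
\partial_\lambda F=-x(\theta-1),\qquad \partial_xF=x-(y+c)x\theta .
\end{equation}
In particular, $F$ is convex and non-increasing in $\lambda$. Both $(2y+c)\theta$ and $(y+c)\theta$ are non-decreasing in $y\in[0,1]$, so
\begin{equation}\label{eq:ytheta}
(2y+c)\theta\ge1,\qquad (y+c)\theta\le R .
\end{equation}
The second derivative $\partial_\lambda^2F$ equals $1/(2y+c)$ for $\lambda<x$ and $0$ for $\lambda>x$. It is thus non-increasing in $\lambda$ and at most $\theta$. For $h,z\ge0$ and $\theta=\theta(x,\lambda)$ we obtain
\begin{align}
F(x,\lambda+h)&\le F(x,\lambda)-x(\theta-1)h+\theta h^2/2,\label{eq:taylor}\\
F(x,cz)&\le-(1-c)xz+cz^2/2,\label{eq:taylor0}
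\end{align}
where the second line follows from the first with $\lambda=0$. The next lemma contains the calculations needed when a job is tested.

\begin{lemma}\label{lem:step}
Let $0<w\le x$, $\bar x=x-w$, $\lambda\ge0$ and $q=\theta(\bar x,\lambda+cw)$. Define
\begin{align*}
\Dd(v,p)&=F(\bar x,\lambda+vw)-F(x,\lambda)-w\lambda p+\bar xw(p-c)-cw^2(1+p),\\
\Dp&=F(\bar x,\lambda+cw)-F(x,\lambda)-w\lambda q+\bar xw(1-c)-cw^2(1+q)+w^2q/2 .
\end{align*}
\begin{enumerate}
\item[(i)] If $0\le v\le R$ and $p=\frac vR\,\theta(\bar x,\lambda+vw)$, then $\Dd(v,p)\le0$.
\item[(ii)] $\Dp\le0$.
\item[(iii)] If $\theta(\bar x,\lambda+Rw)\le p\le q$, then $\Dd(R,p)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the path $(x_r,\lambda_r)=(x-r,\lambda+vr)$ for $0\le r\le w$, with corresponding values $y_r$ and $\theta_r$. The value $\theta_r$ is non-increasing in $r$. By~\eqref{eq:partials}, the derivative of $F$ along the path is
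\[
\dot F=x_r\bigl(-1+(y_r+c)\theta_r-v(\theta_r-1)\bigr).
\]

(i) We have $\dot F\le cx_r-\frac vR\theta_rx_r(1-y_r)$. Indeed, at a fixed point both sides are affine in $v$, they agree for $v=R$, and the case $v=0$ is~\eqref{eq:ytheta}. As $\frac vR\theta_r\ge p$, it follows that $\dot F\le(c-p)x_r+p\lambda_r$. Integrating gives
\[
\Dd(v,p)\le\frac{w^2}2(c-p+pv)-cw^2(1+p)\le-\frac{cw^2}{2}(1+p).
\]

(ii) Take $v=c$. Then $\dot F\le-(1-c)x_r+\theta_r\lambda_r$. While $y_r<1$ we have
\[
-\lambda_r\dot\theta_r=\frac{y_r(y_r+c)}{2y_r+c}\le\frac{1+c}{2+c}\le\frac23,
\]
and afterwards $\theta_r$ is constant. Since $\lambda_r$ increases, $\lambda_r(\theta_r-q)\le\frac23(w-r)$. Thus $\dot F\le-(1-c)x_r+q\lambda_r+\frac23(w-r)$. Integrating and using $q\le1/c$ and~\eqref{eq:num}, we get
\[
\Dp\le\frac{w^2}2\Bigl((1-c)q-c-\frac13\Bigr)\le0 .
\]

(iii) The function $\Dd(R,\cdot)$ is affine, and it is non-positive at the left endpoint by~(i). Inequality~\eqref{eq:taylor} at $(\bar x,\lambda+cw)$ with $h=w$ gives $\Dd(R,q)\le\Dp\le0$.
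\end{proof}

We now define the bounds on the excess. At level $t$, a pending job $i$ is \emph{dormant} if $t<s_i$ and \emph{active} if $s_i\le t\le k_i$. The level will never exceed the key of a pending job. For an active job let
\[
\xi_i=\frac{k_i-t}{k_i-s_i},\qquad a_i(t)=(1-c)s_i-\frac c2(k_i-s_i)(1-\xi_i^2),
\]
so that $a_i'=-c\xi_i$ and $tb_i=cs_i\xi_i$. For $p\ge0$ define
\[
g_i(t,p)=\begin{cases}
\sigma_i-R\min\{\sigma_i,t+p\}&\text{if $i$ is done},\\
(1-c)t-cp&\text{if $i$ is dormant},\\
a_i(t)-b_i(t)\,p&\text{if $i$ is active}.
\end{cases}
\]
The last two expressions agree at $t=s_i$. The sum $G(t,p)=\sum_{i\text{ tested}}w_ig_i(t,p)$ satisfies
\begin{equation}\label{eq:G}
G(t,q)=G(t,0)-q\Lambda(t,q).
\end{equation}

\begin{lemma}\label{lem:line}
An active job $i$ satisfies $g_i(t,0)\ge s_i-ct$ and $g_i(t,k_i)\ge t-c\sigma_i$.
\end{lemma}

\begin{proof}
We omit the index $i$. The first claim holds with equality at $t=s$, and $a'\ge-c$. For the second, let $u=1-s/k\in(0,1-c]$, so that $t/k=1-\xi u$. We have $a=(1-c)s-\frac c2(t-s)(1+\xi)$ and $c-b=\frac{ck(t-s)}{t(k-s)}$. Therefore
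\[
a-bk-(t-c\sigma)=(t-s)\Bigl(\frac{c}{u(1-\xi u)}-1-\frac c2(1+\xi)\Bigr).
\]
The first term in the large parentheses is at least $c/u+c\xi\ge c/(1-c)+c\xi$. The claim now follows from~\eqref{eq:num}.
\end{proof}

Fix an instance, and let $e(i,j)$ refer to the final schedule of LOAD-SORT. The \emph{potential} of a state at level $t$ is
\[
\Psi=K+x\,G(t,0)+t\,F\bigl(x,\Lambda(t,T)\bigr),
\]
where
\[
K=\sum_{i<j}w_iw_je(i,j)-c\sum_iw_i^2\sigma_i
+\frac12\sum_{i\text{ pending}}w_i^2k_i
+\frac c2\sum_{i,j}w_iw_j\bigl(\min\{s_i,s_j\}-t\bigr)^+ .
\]
All sums in $K$ range over tested jobs, and the last one is over ordered pairs, including $i=j$. The last two sums are reserves. One pays for executing pending jobs, and the other for raising the level while jobs are dormant.

\begin{invariant}\label{inv}
The current state and the level $t>0$ satisfy:
\begin{enumerate}
\item[(a)] $t_i\le t$ for tested jobs, $t\le t_i$ for untested jobs, and $s_i\le t$ for done jobs;
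\item[(b)] $T\le k_i$ for pending jobs;
\item[(c)] $\Psi\le0$.
\end{enumerate}
\end{invariant}

\begin{lemma}\label{lem:pair}
Suppose that Invariant~\ref{inv} holds at level $t=t_j$ and that the algorithm tests $j$ next. Then every $i<j$ and every $u\in[0,\min\{p_j,T\}]$ satisfy
\[
e(i,j)+c\bigl(\min\{s_i,s_j\}-t\bigr)^+\le g_i(t,u).
\]
\end{lemma}

\begin{proof}
The second term vanishes unless $i$ is dormant. If $i$ is done, the claim follows from $D(i,j)=\sigma_i$ and $\sigma_j\ge t+u$.

Let $i$ be pending. The two jobs complete in order of non-decreasing key. This includes the case $p_j\le t$, where $k_j\le t\le k_i$. If $i$ completes first, then $D(i,j)=\sigma_i+t$. If $j$ completes first, then $D(i,j)=t_i+\sigma_j$ and $k_j\le k_i$. The latter means that $p_j\le p_i$ or $\sigma_j\le\sigma_i$, and as $t_i\le t$, we get $p_j\le p_i$ either way. Hence $D(i,j)\le\sigma_i+t$ in both orders.

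\emph{Case 1: $i$ is dormant.} By~\eqref{eq:split}, $\sigma_i=Rk_i=s_i+s_i/c>t+u$. If $i$ completes first, then $\sigma_i\le Rk_j\le\sigma_j$. Thus $D(i,j)\le\sigma_j+t$ in both orders, and
\[
e(i,j)\le t-c\min\{\sigma_i,\sigma_j\}\le t-c(t+u)=g_i(t,u).
\]
This suffices if $s_j\le t$. Otherwise let $s=\min\{s_i,s_j\}>t$. Then $c\min\{\sigma_i,\sigma_j\}=Rs$, so
\[
e(i,j)+c(s-t)\le(1-c)t-s\le g_i(t,u),
\]
because $cu\le t<s$.

\emph{Case 2: $i$ is active.} If $i$ completes first, then $k_i\le k_j\le p_j$. Thus $D(i,j)\le s_i+\sigma_j$ in both orders. It follows that $e(i,j)\le f(p_j)$, where
\[
f(p)=t+s_i+\min\{k_i,p\}-R\min\{\sigma_i,t+p\}.
\]
Since $t\le\sigma_i\le t+k_i$, we have $f(0)=s_i-ct$, and $f(p)=t-c\sigma_i$ for $p\ge k_i$. On $[0,k_i]$ the function $f$ is convex and $g_i(t,\cdot)$ is affine. Lemma~\ref{lem:line} therefore gives $f(p_j)\le g_i(t,\min\{p_j,k_i\})\le g_i(t,u)$.
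\end{proof}

Next we show that the invariant survives three kinds of step: raising the level, executing a pending job, and testing a job.

\begin{lemma}\label{lem:raise}
Suppose that Invariant~\ref{inv} holds and $x>0$. If the level is raised in a fixed state, then $\Psi$ does not increase as long as (a) and~(b) hold.
\end{lemma}

\begin{proof}
Split the range of levels at the points $s_i$ and $\sigma_i$. On each piece all quantities below are Lipschitz, so it suffices to show that $\Psi'\le0$ almost everywhere. Let $\vartheta=T/t$, and let $z$ be the total weight of the dormant jobs. Write
\[
\lambda=\Lambda(t,T)=cz+\lambda_0+\lambda_1,
\]
where $\lambda_0$ comes from the done jobs and $\lambda_1$ from the active jobs. Let $\mu$ be $R$ times the total weight of the done jobs with $\sigma_i>t$. Note that $\lambda_0\le\mu$. By~\eqref{eq:partials} and Lemma~\ref{lem:T}(i),
\[
\Psi'=-\frac{cz^2}2+x\Bigl((1-c)z-\mu+\sum_{i\text{ active}}w_ia_i'\Bigr)+F(x,\lambda)-x(\vartheta-1)\,t\,(\lambda_0'+\lambda_1').
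\]
Convexity gives $F(x,\lambda)\le F(x,cz)-x(\vartheta-1)(\lambda_0+\lambda_1)$. After applying~\eqref{eq:taylor0}, all terms containing $z$ cancel, and
\begin{equation}\label{eq:deriv}
\frac{\Psi'}x\le\sum_{i\text{ active}}w_i\bigl(a_i'-(\vartheta-1)(tb_i)'\bigr)+\bigl(-\mu-(\vartheta-1)(t\lambda_0)'\bigr).
\end{equation}
For an active job, $(\vartheta-1)s_i\le T-t\le k_i-t$. Hence
\[
a_i'-(\vartheta-1)(tb_i)'=c\,\frac{(\vartheta-1)s_i-(k_i-t)}{k_i-s_i}\le0 .
\]

It remains to bound the last term of~\eqref{eq:deriv}. We have $T\lambda_0=R\sum_{i\text{ done}}w_i\min\{T,(\sigma_i-t)^+\}$, and $T$ is non-decreasing, so $(T\lambda_0)'\ge-\mu$. With $\eta=t\vartheta'$ this reads
\begin{equation}\label{eq:done}
-(t\lambda_0)'\le(\mu+\lambda_0\eta)/\vartheta .
\end{equation}
The last term of~\eqref{eq:deriv} is therefore at most $((\vartheta-1)\lambda_0\eta-\mu)/\vartheta$, and we need to show
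\begin{equation}\label{eq:goal}
(\vartheta-1)\lambda_0\eta\le\mu .
\end{equation}
We may assume $\vartheta>1$, $\lambda_0>0$ and $\eta>0$. Then $\lambda=xy(\vartheta)$ near $t$, so
\[
-t\lambda_0'-t\lambda_1'=(2\lambda+cx)\eta\ge2(\lambda_0+\lambda_1)\eta .
\]
By~\eqref{eq:done}, $-t\lambda_0'\le\lambda_0+(\mu+\lambda_0\eta)/\vartheta$. An active job has $k_i\ge\vartheta t$, and so $-tb_i'=b_ik_i/(k_i-t)\le b_i\vartheta/(\vartheta-1)$. Combining these three bounds gives
\[
\eta B\le\lambda_0+\frac\mu\vartheta+\frac{\vartheta\lambda_1}{\vartheta-1},
\qquad\text{where } B=\Bigl(2-\frac1\vartheta\Bigr)\lambda_0+2\lambda_1>0 .
\]
Multiply by $(\vartheta-1)\lambda_0$, and use $\lambda_0\le\mu$ and $\vartheta\le1/c<2$:
\[
(\vartheta-1)\lambda_0\eta B\le\mu\Bigl(\Bigl(\vartheta-\frac1\vartheta\Bigr)\lambda_0+\vartheta\lambda_1\Bigr)\le\mu B .
\]
This proves~\eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:exec}
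Executing a pending job $i$ with $k_i=T$ preserves Invariant~\ref{inv}.
\end{lemma}

\begin{proof}
We omit the index $i$ where possible. By~\eqref{eq:split}, either $s=t_i\le t$ or $s=cT\le t$. So the job is active and (a) is preserved. When it becomes done, $g_i(t,0)$ increases by $\alpha=\sigma-Rt-a$, and $\lambda=\Lambda(t,T)$ increases by $wv$, where
\[
v=\frac{R(\sigma-t)}k-b\ge\frac{Rs}k-c\ge Rc-c\ge0 .
\]
By Lemma~\ref{lem:T}(iii) the threshold does not rise. Hence (b) is preserved, and the load at the new threshold is at least $\lambda+wv$.

The value $g_i(t,k)$ changes by $\alpha-vk$ and becomes $-c\sigma$. Lemma~\ref{lem:line} thus gives $\alpha\le k-t$ and $\alpha-vk\le-t$. With $\bar v=\min\{v,1\}$ we obtain $\alpha\le\bar vk-t\le\bar v(k-t)$. The term $K$ falls by $w^2k/2$. Applying~\eqref{eq:taylor} with $h=w\bar v$ and $\theta=k/t$ shows that $\Psi$ increases by at most
\[
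-\frac{w^2k}2+xw\alpha-x(k-t)w\bar v+\frac{kw^2\bar v^2}2\le0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:test}
Suppose that Invariant~\ref{inv} holds at level $t=t_j$ and that the algorithm tests $j$ next. Then either the invariant holds with $j$ pending, or the algorithm executes $j$ directly after its test and the invariant holds with $j$ done.
\end{lemma}

\begin{proof}
Scale time so that $t=1$. Write $w=w_j$, $p=p_j$ and $\bar x=x-w$. Let $T$, $A=G(1,0)$ and $\Lambda(q)=\Lambda(1,q)$ refer to the state before the test.

If $j$ is done, it adds $w(p-c)$ to $A$ and $Rw\min\{1,p/q\}$ to $\Lambda(q)$. Call the resulting threshold $T_D$. If $p>1$ and $j$ is pending, it adds $w(1-c)$ to $A$ and $cw$ to $\Lambda(q)$. Call that threshold $T_P$. Both are at most $T$ by Lemma~\ref{lem:T}(iii), so (b) continues to hold for the earlier jobs.

If $1<p\le T_P$, then $p\le1/c$, so $s_j=1$ and $k_j=p\le T$ by~\eqref{eq:split}. Thus $j$ is the first pending job. The algorithm executes it next, by Lemma~\ref{lem:T}(i) and~(ii) if $j<n$, and in its last line if $j=n$. If $p\le1$, then again $s_j=1$ and $j$ is executed next. Moreover, $1<p\le T_D$ implies $p\le T_P$, because $\theta(\bar x,\Lambda(p)+Rw)\le\theta(\bar x,\Lambda(p)+cw)$.

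In each case below we choose some $q\in(0,T]$ and put $\lambda=\Lambda(q)\ge\Lambda(T)$. The old potential is then at least $K+xA+F(x,\lambda)$. By Lemma~\ref{lem:pair} and~\eqref{eq:G}, the pairs of $j$ with earlier jobs, including their reserves, add at most $w(A-\lambda\min\{p,q\})$ to $K$. As $wA+\bar xA=xA$, the quantity $A$ cancels from the change of the potential.

\emph{Case 1: $p\le T_D$.} The job is executed. Take $q=T_D$ and $v=Rp/q\in[0,R]$. The load at the new threshold is $\lambda+vw$, and $q=\theta(\bar x,\lambda+vw)$. The potential increases by at most $\Dd(v,p)$, which is non-positive by Lemma~\ref{lem:step}(i).

\emph{Case 2: $T_D<p\le T_P$.} The job is executed. Take $q=p$. The load at the new threshold is $\Lambda(T_D)+Rw\ge\lambda+Rw$, so the potential increases by at most $\Dd(R,p)$. Lemma~\ref{lem:T}(i) gives $\theta(\bar x,\lambda+Rw)<p\le\theta(\bar x,\lambda+cw)$, and Lemma~\ref{lem:step}(iii) applies.

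\emph{Case 3: $p>T_D$ and $p>T_P$.} We leave $j$ pending and take $q=T_P=\theta(\bar x,\lambda+cw)$. By~\eqref{eq:split}, either $k_j=p$ or $k_j>1/c$. Hence $k_j\ge q$, and (b) holds for $j$. The terms of $K$ that involve only $j$ sum to $w^2$ times
\[
-c\sigma_j+\frac{k_j}2+\frac c2(s_j-1)=-\frac c2(s_j+1)-\Bigl(c-\frac12\Bigr)k_j\le\frac q2-c(1+q).
\]
The potential increases by at most $\Dp$, which is non-positive by Lemma~\ref{lem:step}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Jobs of size $0$ affect neither the costs nor the decisions on other jobs, so we delete them. The algorithm first tests the jobs with $t_j=0$, if any, and leaves them pending. We start in this state, at a level $t>0$ below all positive test times and below the values $s_i$ of these jobs. They are all dormant, and (a) and~(b) hold. They complete in order of size, so $e(i,j)=-c\min\{\sigma_i,\sigma_j\}\le-c\min\{s_i,s_j\}$ for each pair of them. Also $-c\sigma_i+k_i/2\le-cs_i/2$. If $z$ is their total weight, it follows that $K\le-ctz^2/2$. Now~\eqref{eq:taylor0} gives $\Psi\le0$.

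Suppose that the invariant holds at level $t$ and that $j$ is the next untested job. If the algorithm next executes a pending job $i$, then by Lemma~\ref{lem:T} the threshold equals $k_i$ at some level in $[t,t_j]$. We raise the level to that point and execute $i$, using Lemmas~\ref{lem:raise} and~\ref{lem:exec}. Otherwise the threshold at level $t_j$ is below all pending keys. We raise the level to $t_j$ by Lemma~\ref{lem:raise} and apply Lemma~\ref{lem:test}.

Thus the invariant holds in a state in which every job is tested. There $x=0$, so $K=\Psi\le0$. The reserves are non-negative, and~\eqref{eq:excess} gives $\alg-R\cdot\opt\le K\le0$.
\end{proof}

\subsection{Lower bound on the competitive ratio}\label{sec:lower}

The following bound is due to Rozho\v{n}, as is the idea of revealing decreasing processing times followed by zeros. We include a short proof for completeness.

\begin{theorem}[Rozho\v{n}~\cite{Roz26}]
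No deterministic algorithm has competitive ratio below $R$, even if $t_j=w_j=1$ for all $j$.
\end{theorem}

\begin{proof}
Let $\nu=1+2/c$ and $n=\lfloor m\sqrt\nu\rfloor$ for a large integer $m$. Label the jobs $n,n-1,\dots,1$ in the order in which the algorithm tests them. Set $p_j=0$ for $j\le m$, $p_{m+1}=1$, and $p_{j+1}=p_j+1/j$ for $j>m$. By induction, $\sum_{i<j}(p_j-p_i)=j-1$ for $j>m$.

Suppose that job $j>m$ is executed when exactly the jobs $1,\dots,u$ are untested. Then $D(i,j)-\min\{\sigma_i,\sigma_j\}$ equals $p_j-p_i$ for $i\le u$, and it is at least $1$ for $u<i<j$. The numbers $p_j-p_i$ with $i<j$ are non-increasing in $i$ and have mean $1$, so the first $u$ of them sum to at least $u$. Hence
\[
\alg-\opt\ge\sum_{j>m}(j-1)=\frac{\nu-1}2\,m^2+o(m^2).
\]
For $j>m$ we have $p_j=1+\ln(j/m)+O(1/m)$. Using $\ln\nu=\nu-3$, we get
\[
\frac{\opt}{m^2}\to\frac\nu2+\int_1^{\sqrt\nu}(\sqrt\nu-u)(1+\ln u)\,du=\frac{\nu+1+\nu\ln\nu}4=\frac{(\nu-1)^2}4 .
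\]
The ratio is therefore at least $1+2/(\nu-1)-o(1)=R-o(1)$.
\end{proof}

\section{Randomized Algorithms}\label{sec:rand}

In this section all weights are $1$. Let $\beta\approx0.46734$ be the positive solution of $\beta+(1+\beta^2)\arctan\beta=1$, and put
\[
\kappa=1-\frac{(1+\beta)^2}8,\qquad \rho=\frac1\kappa\approx1.36824 .
\]
Both bounds use the same random job. Let $U$ have density $(1+\beta^2)/(1+u^2)^2$ on $[-\beta,\beta]$, which integrates to $1$ by the choice of $\beta$. The job has test time $\tau=(1+U)/2$. Given $\tau$, its processing time is $0$ with probability $\tau$ and $1$ otherwise. Let $Y$ be its size, so that $\E Y=1$. The function $\Gamma(s)=\E\min\{s,Y\}$ is concave, with slope in $[0,1]$.

\begin{lemma}\label{lem:psi}
For $\alpha\in[0,1]$ we have $\psi(\alpha):=\alpha\Gamma(\alpha)+(1-\alpha)\Gamma(1+\alpha)\ge\kappa$. If $Y'$ is an independent copy of $Y$, then $\E\min\{Y,Y'\}=\kappa$.
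\end{lemma}

\begin{proof}
Let $\alpha_0=(1-\beta)/2$, $I=[\alpha_0,1-\alpha_0]$ and $Q(\alpha)=\alpha^2+(1-\alpha)^2$. The density $f$ of $\tau$ equals $Q(\alpha_0)/Q^2$ on $I$ and vanishes elsewhere. The function $\Gamma$ is continuously differentiable, with $\Gamma''(\alpha)=-\alpha f(\alpha)$ and $\Gamma''(1+\alpha)=-(1-\alpha)f(\alpha)$.

Let $M(\alpha)=\Gamma'(\alpha)-\Gamma'(1+\alpha)$. Then $M(0)=1/2$ and $M'=(1-2\alpha)f$. So $M=Q(\alpha_0)/(2Q)$ on $I$, and $M=1/2$ elsewhere. Consequently $\psi''=2M-Qf$ is $0$ inside $I$ and $1$ outside.

We have $\E[1+U^2]=2(1+\beta^2)\arctan\beta=2(1-\beta)$, and hence $\E[\tau(1-\tau)]=\beta/2$. Thus $\psi(0)=\Gamma(1)=1-\beta/2$ and $\psi'(0)=\Gamma'(1)-\Gamma(1)=-\alpha_0$. It follows that $\psi$ attains its minimum $1-\beta/2-\alpha_0^2/2=\kappa$ on all of $I$. Finally, $\E\min\{Y,Y'\}=\E\psi(\tau)=\kappa$.
\end{proof}

As in the $4/3$ bound of~\cite{Roz26}, the hard input makes all operations equally productive.

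\begin{theorem}\label{th:randlower}
If a randomized algorithm satisfies $\E[\alg]\le r\cdot\opt+C\sum_j\sigma_j$ on all instances, with constants $r$ and $C$, then $r\ge\rho$.
\end{theorem}

\begin{proof}
Take $n$ independent copies of the random job. We may assume that the algorithm does not idle and completes each job with $p_j=0$ together with its test. Given the history, every operation then completes a job with probability equal to its length. The cost is the sum, over all operations, of the length times the number of jobs unfinished at its start. Replacing each length by the indicator of a completion preserves the expectation, so $\E[\alg]=n(n+1)/2$. On the other hand, $\E[\opt]=n+\kappa\binom n2$ by Lemma~\ref{lem:psi}, and $\E\sum_j\sigma_j=n$. Let $n\to\infty$.
\end{proof}

We now describe the algorithm, which has parameters $\epsilon\in(0,1)$ and $N\in\mathbb N$. Round all positive test times up to powers of $1+\epsilon$. This increases sizes and $\opt$ by a factor of at most $1+\epsilon$, so it suffices to analyze the rounded instance. A \emph{class} consists of the jobs with the same test time $t$. If $t=0$ or the class has fewer than $2N$ jobs, all its jobs are \emph{sample jobs}. Otherwise we choose $N$ sample jobs uniformly at random and let $S$ be the rest of the class. Once the sample is tested, the class gets the \emph{index} $h=\min\{h_0,t/\epsilon\}\ge t$, where $h_0$ is such that $(h_0-p_j)^+$ has mean $t$ over the sample.

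The \emph{rank} $r_j$ is $\max\{t_j,p_j\}$ for a sample job and $\max\{h,p_j\}$ for a job of $S$. The algorithm repeatedly runs an available item of least priority, breaking ties by a fixed rule. There are three kinds of item:
\begin{itemize}
\item the test of a sample job $j$, with priority $t_j$;
\item the \emph{block} of a class, with priority $h$, which tests the jobs of $S$ in random order and executes those with $p_j\le h$ directly after their tests;
\item any other processing part of a job $j$, with priority $r_j$.
\end{itemize}

\begin{theorem}\label{th:randupper}
For every $\epsilon\in(0,1)$ there are $N$ and $C_\epsilon$ such that this algorithm satisfies $\E[\alg]\le(\rho+O(\epsilon))\opt+C_\epsilon\sum_j\sigma_j$ on all instances.
\end{theorem}

\begin{proof}
For a class with a block, let $\delta$ be the supremum distance between the empirical distribution functions of the processing times in the sample and in $S$. Both sets are uniformly random subsets of the class of size at least $N$. At every point, each of the two functions has the value for the whole class as its mean and has variance at most $1/(4N)$. Chebyshev's inequality on a fixed grid of quantiles shows that $\E\delta\le\epsilon^2$ for a large enough $N$ that depends only on $\epsilon$.

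Let $\delta_i$ be the value $\delta$ for the class of $i$, or $0$ if the class has no block. Summing over ordered pairs, including $i=j$, put
\[
V=\sum_{i,j}\min\{r_i,r_j\},\qquad W=\sum_{i,j}\delta_i\min\{r_i,r_j\}.
\]
Since $r_j\le\sigma_j/\epsilon$, we have $\E W\le2\epsilon\,\opt$. The mean of $(t+\min\{p_j,h\})/h$ over a sample lies in $[1,1+\epsilon]$ by the choice of $h$. Its mean $\gamma$ over $S$ therefore lies in $[1-\delta,1+\epsilon+\delta]$. For the next two estimates we condition on the samples.

\emph{The algorithm.} An item never has smaller priority than the items that make it available, so items run in order of non-decreasing priority. Job $j$ completes in an item of priority $r_j$. The sample tests before it have total length at most $2Nr_j(1+\epsilon)/\epsilon$, which we charge to the additive term. The expected completion time of $j$ exceeds the midpoint of its item by at most $\sigma_j/2$, which we charge there too.

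A single processing part has length at most $r_j$. A block that completes $m$ jobs has length $mh+(\gamma-1)h|S|$. If the lengths were exactly $r_j$ and $mh$, the midpoints, summed over all jobs, would give $V/2$. The surplus of a block is at most $(\epsilon+\delta)h|S|$ and delays only jobs of rank at least $h$. Hence
\[
\E[\alg\mid\text{samples}]\le V/2+\epsilon V+W+C_\epsilon\sum_j\sigma_j .
\]

\emph{The optimum.} For $s\ge0$ let $J(s)=\{j:r_j>s\}$. For $j\in J(s)$, put $X_j(s)=(t_j+\min\{p_j,h\})/h$ if $j$ is tested in a block of index $h>s$, and $X_j(s)=1$ otherwise. Put $X_j(s)=0$ for $j\notin J(s)$. Then $\int_0^\infty X_j(s)\,ds\le\sigma_j$, so
\[
2\,\opt\ge\sum_{i,j}\min\{\sigma_i,\sigma_j\}\ge\int_0^\infty\sum_{i,j}\min\{X_i(s),X_j(s)\}\,ds .
\]
Fix $s$ and let $\ell=|J(s)|$. In a block of index $h>s$, the values $X_j$ lie in $[\alpha,1+\alpha]$ with $\alpha=t/h\le1$, and their mean is at least $1-\delta$. The chord of $\Gamma$ over this interval has value $\psi(\alpha)$ at $1$ and slope in $[0,1]$. By concavity and Lemma~\ref{lem:psi}, the mean of $\Gamma(X_j)$ over the block is at least $\kappa-\delta$. Every other job of $J(s)$ has $\Gamma(X_j)=\Gamma(1)=\psi(0)\ge\kappa$. With $L(u)=|\{j:X_j>u\}|$ we obtain
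\begin{align*}
\sum_{i,j}\min\{X_i,X_j\}&=\int_0^\infty L(u)^2\,du
\ge\int_0^\infty\bigl(2\ell L(u)\Pr[Y>u]-\ell^2\Pr[Y>u]^2\bigr)\,du\\
&=2\ell\sum_j\Gamma(X_j)-\kappa\ell^2\ge\kappa\ell^2-2\ell\sum_{i\in J(s)}\delta_i .
\end{align*}
Integrating over $s$ gives $2\,\opt\ge\kappa V-2W$, that is, $V/2\le\rho(\opt+W)$. Combining the two estimates and averaging over the samples yields
\[
\E[\alg]\le\bigl((1+2\epsilon)^2\rho+2\epsilon\bigr)\opt+C_\epsilon\sum_j\sigma_j .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conc}

The deterministic competitive ratio of single-machine scheduling with obligatory tests is exactly $R\approx1.57057$, for arbitrary test times and with or without weights. For unweighted jobs, the randomized ratio is $\rho\approx1.36824$ if an additive term proportional to the total size is allowed.

Without that term, our results place the randomized ratio between $\rho$ and $R$, and its value remains open. It would also be interesting to know whether virtual test times and fading loads give optimal algorithms for parallel machines or for optional tests.

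\end{document}
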